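\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd,enumitem}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\DeclareFontFamily{T1}{cbgreek}{}
\DeclareFontShape{T1}{cbgreek}{m}{n}{<-> grmn1000}{}
\DeclareSymbolFont{quadratics}{T1}{cbgreek}{m}{n}
\DeclareMathSymbol{\QF}{\mathord}{quadratics}{21}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\swapnumbers
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb Z}
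\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\Dperf}{\mathcal D^{\mathrm p}}
\newcommand{\Dual}{\mathrm D}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\tC}{{\mathrm{tC}_2}}
\newcommand{\gC}{{\mathrm{gC}_2}}
\newcommand{\geo}{{\varphi\mathrm C_2}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\cn}{{\mathrm{cn}}}
\newcommand{\sym}{{\mathrm s}}
\newcommand{\uni}{{\mathrm u}}
\newcommand{\ghyp}{{\mathrm{ghyp}}}
\newcommand{\K}{\mathrm K}
\newcommand{\Lt}{\mathrm L}
\newcommand{\W}{\mathrm W}
\newcommand{\T}{\mathrm T}
\newcommand{\TT}{\mathbf T}
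\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KK}{\mathbb K}
\newcommand{\KGW}{\mathbb{GW}}
\newcommand{\KKR}{\mathbb{KR}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\bord}{\mathrm{bord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator*{\colim}{colim}

\title[Optimal splittings and realisation in hermitian K-theory]{The fundamental fibre sequence of hermitian K-theory:\\ Optimal splittings and realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grothendieck-Witt spectrum of a Poincaré $\infty$-category is an extension of its $\Lt$-spectrum by the homotopy orbits of its $\K$-spectrum, and this extension is known to split once $2$ is inverted. We determine what happens integrally. First, below any degree $n$ the extension splits naturally up to an explicit power of $2$, of size roughly $2^{n/2}$. This power is optimal for every $n$, already over the integers. The same numbers are the optimal bounds for the kernel and the cokernel of the map from higher Witt groups to $\Lt$-groups.

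Second, we show that real algebraic $\K$-theory admits a section: Every genuine $\Ct$-spectrum is, functorially, the non-connective real $\K$-spectrum of a Poincaré $\infty$-category. This characterises the extensions that occur, and shows that every spectrum is an $\Lt$-spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
A unimodular form has two basic invariants, the $\K$-theory class of its underlying module and its Witt class. For real symmetric forms these are the rank and the signature. They are independent away from $2$, but at $2$ they are tied together by a congruence. The same picture persists in higher degrees and in great generality. For every Poincaré $\infty$-category $(\C,\QF)$, Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle construct in the main theorem of \cite{II} the \emph{fundamental fibre sequence}
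\[
\K(\C,\QF)_\hC \xrightarrow{\ \hyp\ } \GW(\C,\QF) \xrightarrow{\ \bord\ } \Lt(\C,\QF),
\]
and prove that it splits after inverting $2$. This leaves two questions about the extension itself. Which denominator does the splitting require in a given range of degrees? And which extensions arise in this way? In the present paper we answer both.

\subsection*{Historical background}
The splitting goes back to Karoubi's study \cite{Kar80} of the higher Witt groups
\[
\W_n=\mathrm{coker}(\hyp\colon \K_n\to\GW_n)
\]
of rings, which he proved periodic away from $2$ by multiplying with Bott elements. Schlichting \cite{Sch17} established the relation between $\K$-, $\GW$- and $\Lt$-theory for differential graded categories over $\ZZ[\frac12]$, and \cite{II} removed all assumptions on $2$. The version for non-connective $\K$-theory was recently obtained in \cite{IV}.

For rings containing $\frac12$, the Bott elements also give quantitative information, see \cite{Kar05} and \cite[\S 8 and Appendix B]{KSW}. In the latter paper Karoubi, Schlichting and Weibel compare algebraic and topological Witt groups of real varieties up to exponents of the form $4\cdot16^m$, and they compute $\W_n(\RR)$. Two features of our answer are already visible there: the growth by a factor of $16$ every eight degrees, and an additional factor of $2$ in degrees divisible by $4$. These Bott elements do not act on the invariants of a general Poincaré $\infty$-category, however.

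As for the second question, Ramzi, Sosnilo and Winges showed that every spectrum is, functorially, the non-connective $\K$-spectrum of a stable $\infty$-category \cite{RSW24}, and later that every localising motive is the motive of one \cite{RSW25}. The hyperbolic construction turns their examples into Poincaré $\infty$-categories, but these all have trivial $\Lt$-theory.

\subsection*{Main results}
For an integer $c$, call a sequence of spectra $A\xrightarrow{i}B\xrightarrow{p}C$ \emph{$c$-split} if there are maps $r\colon B\to A$ and $s\colon C\to B$ with
\[
ri\simeq c,\qquad ps\simeq c\qquad\text{and}\qquad ir+sp\simeq c.
\]
For $n=8j+\epsilon\geq1$ with $0\leq\epsilon\leq7$ put
\[
b_n=\begin{cases}2^{4j+1}&\epsilon=0,\\ 2^{4j+\epsilon}&1\leq\epsilon\leq4,\\ 2^{4j+4}&5\leq\epsilon\leq7.\end{cases}
\]
This sequence begins $2,4,8,16,16,16,16,32,32,64,128,256$. It is the one found by Bredon and Landweber in their work on equivariant maps between spheres \cite{Bre67,Lan69}.

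\begin{maintheorem}\leavevmode
\begin{enumerate}
\item Let $n\geq1$. For every Poincaré $\infty$-category $(\C,\QF)$ the sequence
\[
\tau_{<n}\big(\K(\C,\QF)_\hC\big) \xrightarrow{\ \hyp\ } \tau_{<n}\GW(\C,\QF) \xrightarrow{\ \bord\ } \tau_{<n}\Lt(\C,\QF)
\]
is $b_n$-split, naturally in $(\C,\QF)$. For $(\C,\QF)=(\Dperf(\ZZ),(\QF^\sym)^{[n]})$ it is $c$-split only if $b_n$ divides $c$.
\item Let $E$ be a spectrum with $\Ct$-action. A fibre sequence $E_\hC\to Y\to Z$ is the fundamental fibre sequence of a Poincaré $\infty$-category with $\K(\C,\QF)\simeq E$ if and only if $E$ is connective and the boundary map $Z\to\Sph^1\otimes E_\hC$ lifts to $E^\tC$.
\end{enumerate}
\end{maintheorem}

To state the consequences for homotopy groups, call a homomorphism $f$ a \emph{$c$-isogeny} if there is a homomorphism $g$ in the opposite direction such that $fg$ and $gf$ are multiplication by $c$. The kernel and cokernel of such an $f$ are killed by $c$.

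\begin{introtheorem}\label{thm:groups}
For every Poincaré $\infty$-category $(\C,\QF)$ and $n\geq1$ the maps
\[
\W_n(\C,\QF)\longrightarrow\Lt_n(\C,\QF)\quad\text{and}\quad
(\fgt,\bord)\colon\GW_{n-1}(\C,\QF)\longrightarrow\K_{n-1}(\C)^{\Ct}\oplus\Lt_{n-1}(\C,\QF)
\]
are $b_n$-isogenies. Each of the two kernels and each of the two cokernels contains an element of order $b_n$ for a suitable $(\C,\QF)$.
\end{introtheorem}

Part ii) of the Main Theorem and the optimality for the kernels come from a more precise result. Recall that $\K$, $\GW$ and $\Lt$ are the underlying spectrum, the fixed points and the geometric fixed points of a genuine $\Ct$-spectrum $\KR$, which has a non-connective variant $\KKR$.

\begin{introtheorem}[Realisation]\label{thm:real}
There is a functor $\mathcal R\colon\Sp^\gC\to\Catp$, which preserves filtered colimits and has idempotent complete values, together with a natural equivalence
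\[
\KKR(\mathcal R(X))\simeq X.
\]
On those $X$ whose underlying spectrum is connective, it induces a natural equivalence $\KR(\mathcal R(X))\simeq X$.
\end{introtheorem}

\begin{introcorollary}\label{cor:xi}
Every map $Z\to E^\tC$, with $Z$ a spectrum and $E$ a connective spectrum with $\Ct$-action, is equivalent to the Weiss-Williams map $\Xi\colon\Lt(\C,\QF)\to\K(\C,\QF)^\tC$ of a Poincaré $\infty$-category. In particular, every spectrum is both the $\Lt$- and the $\GW$-spectrum of a Poincaré $\infty$-category with vanishing $\K$-theory.
\end{introcorollary}

\subsection*{Traces and cell attachments}
The splittings are constructed by letting the equivariant stable stems take over the role of the Bott elements. Given \cite{II} and Landweber's theorem this is a short argument, and most of our work goes into Theorem~\ref{thm:real}.

We build $\mathcal R(X)$ by attaching cells. The difficulty is that a categorical cell changes $\KR$ by a shifted copy of the real $\K$-theory of finite spectra, rather than by a sphere, so that a map to $X$ need not extend over it. As in \cite{RSW25}, the remedy is a trace. We attach to each Poincaré $\infty$-category a genuine $\Ct$-spectrum $\TT(\C,\QF)$ under $\KKR(\C,\QF)$, on which each cell does act as a sphere, and carry along a map $\TT(\C,\QF)\to X$. Its fixed points are the coend
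\[
\int^{x\in\C}\QF(x)\otimes\QF(\Dual_\QF x).
\]
The construction is modelled on the real topological Hochschild homology of Hesselholt and Madsen, see \cite{Dot12,DMPR}. An extension of that theory and its trace to Poincaré $\infty$-categories has been announced by Harpaz, Nikolaus and Shah, see \cite{QS21}. We expect it to agree with $\TT$, and claim no originality for the existence of such a trace. We prove everything we need directly from the coend.

To make $\mathcal R$ a functor we have to attach cells in families indexed by spaces, and Hochschild homology does not preserve such colimits. We therefore define $\TT$ for Poincaré \emph{functors}, and show that for a fixed target it preserves all colimits in the source. In contrast with \cite{RSW24}, no form of the Dundas-McCarthy theorem is used.

\subsection*{Organisation of the paper}
After a recollection, \S\ref{sec:split} proves part i) of the Main Theorem, and Theorem~\ref{thm:groups} except for the optimality for the kernels. In \S\ref{sec:trace} we construct $\TT$ and the trace. In \S\ref{sec:real} we prove Theorem~\ref{thm:real} and deduce the remaining statements.

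\section*{Recollection}

We use the notation of \cite{II}, and often abbreviate $(\C,\QF)$ to $\C$.

\subsubsection*{Genuine $\Ct$-spectra}
An object $X\in\Sp^\gC$ amounts to a spectrum with $\Ct$-action $uX$, a spectrum $X^\geo$ and a map $X^\geo\to X^\tC$, see \cite[\S3.7]{II}. Its fixed points sit in the fibre sequence
\begin{equation}\label{eq:iso}
X_\hC\longrightarrow X^\gC\longrightarrow X^\geo
\end{equation}
with boundary map $X^\geo\to X^\tC\to\Sph^1\otimes X_\hC$. Let $\sigma$ be the sign representation and $a\colon\Sph\to\Sph^\sigma$ the inclusion of fixed points. The map $a$ is null on underlying spectra, is the identity on geometric fixed points, and has fibre $\Ct\otimes\Sph$. The ring $[\Sph,\Sph]$ is the Burnside ring, so its elements are determined by their underlying and geometric degrees. The element $[\Ct]$ has degrees $2$ and $0$, and acts on $X^\gC$ as restriction followed by transfer.

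We write $X^\cn$ for the fibre of the map from $X$ to the Borel completion $(\tau_{<0}uX)^\sym$. Then $u(X^\cn)\simeq\tau_{\geq0}uX$, and any map $Y\to X$ with $uY$ connective lifts uniquely to $X^\cn$. The functors $X\mapsto(\tau_{<0}uX)^\sym$ and $X\mapsto X^\cn$ preserve filtered colimits, since $(-)^\hC$ does so on coconnective spectra.

\subsubsection*{Poincaré $\infty$-categories}
Colimits in $\Catp$ are formed on underlying stable $\infty$-categories, and carry the colimit of the left Kan extensions of the given Poincaré structures \cite[\S6.1]{I}. Restriction and left Kan extension along exact functors preserve quadratic functors, and commute with taking linear and bilinear parts \cite[\S1.4]{I}. The functor $\Hyp$ is left and right adjoint to the forgetful functor. Here $\Hyp(\A)$ is $\A\times\A^\op$ with $\QF_\hyp(x,y)=\hom_\A(x,y)$.

A \emph{Poincaré-Karoubi inclusion} is a fully faithful Poincaré functor whose source carries the restricted Poincaré structure. These are stable under pushout \cite[1.3.10, 1.3.13]{II}. The map $\C\to\C^\natural$ to the idempotent completion is an example.

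We put $\U_n=(\Sp^\omega,(\QF^\uni)^{[n]})$, where $\QF^\uni$ is the universal Poincaré structure of \cite[\S4.1]{I}. Evaluation at its tautological form $q^\uni$ on $\Sph$ gives an equivalence $\nat(\QF^\uni,F)\simeq F(\Sph)$ for every quadratic functor $F$, and $\U_0$ corepresents the functor $\mathrm{Pn}$ of Poincaré objects. The linear part of $\QF^\uni$ is $\hom(-,\Sph)$, and $q^\uni$ maps to $\id_\Sph$ in it.

\subsubsection*{Real algebraic $\K$-theory}
The maps $\Hyp(\C)\to(\C,\QF)\to\Hyp(\C)$ refine naturally to a Mackey object $\mathrm{gHyp}(\C,\QF)$ of $\Catp$. Applying an additive functor $\F\colon\Catp\to\Sp$ to it gives a genuine $\Ct$-spectrum $\F^\ghyp(\C,\QF)$, with fixed points $\F(\C,\QF)$ and underlying spectrum $\F(\Hyp\C)$. We use two equivalences from \cite[3.7.4, 3.7.5]{II}, both natural in all variables:
\begin{equation}\label{eq:per}
\Ct\otimes\F(\Hyp\A)\simeq\F^\ghyp(\Hyp\A)\qquad\text{and}\qquad
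\F^\ghyp(\C,\QF^{[1]})\simeq\Sph^{1-\sigma}\otimes\F^\ghyp(\C,\QF).
\end{equation}
The first is adjoint to the map induced by the inclusion $\A\to\A\times\A^\op$. The second identifies the boundary map of the metabolic sequence $(\C,\QF)\to\Met(\C,\QF^{[1]})\to(\C,\QF^{[1]})$ with multiplication by $a$.

The functor $\GW$ is the initial additive functor with a map $\mathrm{Pn}\to\Omega^\infty\GW$, and it preserves filtered colimits \cite[4.2.2, 4.2.4]{II}. For $X=\KR(\C,\QF)=\GW^\ghyp(\C,\QF)$ the spectrum $uX=\K(\C)$ is connective, the map $X^\geo\to X^\tC$ is $\Xi$, and \eqref{eq:iso} is the fundamental fibre sequence \cite[4.6.2]{II}.

Finally, we use the following results from the introduction of \cite{IV}. There is an initial Karoubi-localising functor $\KGW$ under $\GW$, and the underlying spectrum of $\KKR=\KGW^\ghyp$ is non-connective $\K$-theory $\KK$. Moreover, $\GW\simeq\KGW\times_{\KK^\hC}\K^\hC$. For idempotent complete $\C$ this says that
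\begin{equation}\label{eq:cofinal}
\KR(\C,\QF)\simeq\KKR(\C,\QF)^\cn.
\end{equation}
Thus $\KKR$ is an extension of $(\tau_{<0}\KK)^\sym$ by $\KR(-^\natural)$, and so preserves filtered colimits as well.

\section{Splitting the fundamental fibre sequence}\label{sec:split}

In this section we construct the splittings for all genuine $\Ct$-spectra with connective underlying spectrum. We then show that the signature of forms over the integers obstructs any improvement.

\subsection{Splittings from equivariant stable stems}
Connectivity enters through the following observation.

\begin{lemma}\label{lem:conn}
Let $X\in\Sp^\gC$ with $uX$ connective, and let $k,n\in\ZZ$. Then $(\Sph^{k\sigma}\otimes X)^\gC\to X^\geo$ has $k$-connective fibre. In particular, the map $[\Sph^{n-k\sigma},X]\to\pi_nX^\geo$ taking geometric fixed points is surjective for $k\geq n$ and bijective for $k>n$.
\end{lemma}
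\begin{proof}
By \eqref{eq:iso} the fibre is $(\Sph^{k\sigma}\otimes X)_\hC$, and homotopy orbits preserve connectivity.
\end{proof}

The other input is \cite[Theorem 2.2]{Lan69}; see \cite[Corollary 1.2]{GI20} for a modern treatment.

\begin{theorem}[Landweber]\label{thm:landweber}
For $n\geq1$ the image of the geometric degree $[\Sph^{n\sigma},\Sph]\to\ZZ$ is $b_n\ZZ$.
\end{theorem}

Fix $\alpha_n\colon\Sph^{n\sigma}\to\Sph$ of geometric degree $b_n$. Both $\alpha_na^n$ and $a^n\alpha_n$ define elements of the Burnside ring, of underlying degree $0$ and geometric degree $b_n$. Hence
\begin{equation}\label{eq:burnside}
\alpha_na^n=a^n\alpha_n=b_n-\tfrac{b_n}{2}[\Ct].
\end{equation}

\begin{proposition}\label{prop:split}
Let $n\geq1$. If $uX$ is connective, then $\tau_{<n}$ of the sequence \eqref{eq:iso} is $b_n$-split, naturally in $X$.
\end{proposition}
\begin{proof}
Write $i$ and $p$ for the two maps in \eqref{eq:iso}. Let $r$ be $b_n/2$ times the composite $X^\gC\to uX\to X_\hC$ of restriction and projection. Using Lemma~\ref{lem:conn}, let $s$ be the composite
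\[
\tau_{<n}X^\geo\xleftarrow{\ \simeq\ }\tau_{<n}(\Sph^{n\sigma}\otimes X)^\gC\xrightarrow{\ \alpha_n\ }\tau_{<n}X^\gC.
\]
Then $ps\simeq b_n$ by the choice of $\alpha_n$. Since $a$ is the identity on geometric fixed points, $sp$ is the action of $\alpha_na^n$. Since $ir$ is the action of $\frac{b_n}2[\Ct]$, equation \eqref{eq:burnside} gives $ir+sp\simeq b_n$.

Finally, $ri$ is the action of $\frac{b_n}2[\Ct]$ on $X_\hC\simeq((\mathrm{EC}_2)_+\otimes X)^\gC$. By \eqref{eq:burnside} it differs from $b_n$ by the action of $\alpha_na^n$. That map factors through the $n$-connective spectrum $(\Sph^{n\sigma}\otimes X)_\hC$, and so vanishes after applying $\tau_{<n}$. All these maps and homotopies are natural in $X$.
\end{proof}

On homotopy groups with $2$ inverted, $r/b_n$ is the forgetful map followed by the inverse of the norm. For $X=\KR(\C,\QF)$ we have thus cleared the denominators in the splitting of \cite[4.4.14]{II}.

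\begin{corollary}\label{cor:gw}
For $n\geq1$ the map $(\fgt,\bord)\colon\GW_{n-1}(\C,\QF)\to\K_{n-1}(\C)^{\Ct}\oplus\Lt_{n-1}(\C,\QF)$ is a $b_n$-isogeny.
\end{corollary}
\begin{proof}
Put $g(x,y)=\frac{b_n}2\hyp(x)+s(y)$. Then $g\circ(\fgt,\bord)=ir+sp=b_n$. For the other composite we have $\bord\circ\hyp=0$ and $\bord\circ s=b_n$, and $\fgt(\hyp(x))=2x$ for invariant $x$. Lastly, $\fgt\circ s$ factors through $\pi_{n-1}u(\Sph^{n\sigma}\otimes\KR(\C,\QF))=0$.
\end{proof}

The same relation gives an integral form of Karoubi's periodicity for higher Witt groups.

\begin{corollary}\label{cor:witt}
For $k\geq1$ and $n\in\ZZ$ the map $a^k\colon\W_n(\C,\QF)\to\W_{n-k}(\C,\QF^{[-k]})$ is a $b_k$-isogeny. For $n\geq1$ the map $\W_n(\C,\QF)\to\Lt_n(\C,\QF)$ is a $b_n$-isogeny.
\end{corollary}
\begin{proof}
For $X\in\Sp^\gC$ let $\W_n(X)$ be the cokernel of the transfer $\pi_nuX\to\pi_nX^\gC$. The element $[\Ct]$ acts on it by zero, so by \eqref{eq:burnside} the map $a^k\colon\W_n(X)\to\W_n(\Sph^{k\sigma}\otimes X)$ is a $b_k$-isogeny. With $X=\KR(\C,\QF)$ and \eqref{eq:per} this is the first claim. For the second, take $k=n$ and $Y=\Sph^{n\sigma}\otimes X$. As $uY$ is $n$-connective, $\pi_nuY\to\pi_nY_\hC$ is onto and $\pi_{n-1}Y_\hC=0$. Hence $\W_n(Y)\cong\pi_nY^\geo=\Lt_n(\C,\QF)$.
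\end{proof}

\subsection{Divisibility of signatures}
The lower bound rests on a comparison with topological $\K$-theory. For $R=\RR$ it is closely related to the calculation of $\W_n(\RR)$ in \cite{KSW}.

\begin{proposition}\label{prop:sign}
For every subring $R\subseteq\RR$ and every $n\geq1$ the image of
\[
\GW_n(\Dperf(R),(\QF^\sym)^{[n]})\xrightarrow{\bord}\Lt_n(\Dperf(R),(\QF^\sym)^{[n]})\cong\Lt_0(\Dperf(R),\QF^\sym)\xrightarrow{\mathrm{sign}}\ZZ
\]
is $b_n\ZZ$.
\end{proposition}
\begin{proof}
Write $\KR(R)=\KR(\Dperf(R),\QF^\sym)$. By \eqref{eq:per} the source is $[\Sph^{n\sigma},\KR(R)]$, and $\bord$ takes geometric fixed points. The composite of $\alpha_n$ with the form $\langle1\rangle\colon\Sph\to\KR(R)$ has signature $b_n$.

For the converse we may assume $R=\RR$. Let $y\colon\Sph^{n\sigma}\to\KR(\RR)$ have signature $c$. Then $ya^n\in\GW_0(\RR)$ has rank $0$ and signature $c$, so $c$ is even and $ya^n=\frac c2(\langle1\rangle-\langle-1\rangle)$.

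The spectrum with action $\K(\RR)$ is the group completion of the groupoid of finite dimensional real vector spaces, with the action by dualisation. Give the morphism sets their usual topology. By polar decomposition the result is equivalent to the topological groupoid of Euclidean spaces and isometries, on which dualisation is canonically trivial. We obtain an equivariant map $\K(\RR)\to\ko$, for the trivial action on $\ko$. It takes $\langle1\rangle$ and $\langle-1\rangle$ to the trivial line bundle and the tautological line bundle $\lambda$ in $\ko^0(\mathrm{BC}_2)$; compare \cite[Theorem 2.2]{KSW}. Thus $y$ gives a map $\bar y\colon\Sph^{n\sigma}\to\ko$ of spectra with action such that $\bar ya^n=\frac c2(1-\lambda)$.

A class divisible by $a^m$ vanishes on the unit sphere of $m\sigma$, and so has trivial image in $\mathrm{KO}(\RR\mathrm P^{m-1})$. By \cite[Theorem 7.4]{Ada62} the order of $1-\lambda$ in this group is $2^{f(m-1)}$, where $f(l)$ counts the integers $0<i\leq l$ congruent to $0,1,2$ or $4$ modulo $8$. Taking $m=n$ shows that $2^{f(n-1)+1}$ divides $c$. This number is $b_n$ if $4\nmid n$.

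If $4\mid n$, then $\K_n(\RR)\to\pi_n\ko=\ZZ$ is zero: A real Pontryagin class detects the target, and these classes vanish on flat bundles \cite[Appendix C]{MS74}. Hence $\bar y$ is null on underlying spectra, and factors through $a\colon\Sph^{n\sigma}\to\Sph^{(n+1)\sigma}$. We may therefore take $m=n+1$, and find that $2^{f(n)+1}=b_n$ divides $c$.
\end{proof}

\begin{corollary}\label{cor:coker}
Let $n\geq1$. For $(\Dperf(\ZZ),(\QF^\sym)^{[n]})$ the cokernel of $\W_n\to\Lt_n$ is $\ZZ/b_n$. For $(\Dperf(\ZZ),(\QF^\sym)^{[n-1]})$ the element $(0,\langle1\rangle)$ has order $b_n$ in the cokernel of $\GW_{n-1}\to\K_{n-1}^{\Ct}\oplus\Lt_{n-1}$.
\end{corollary}
\begin{proof}
The signature identifies $\Lt_0(\Dperf(\ZZ),\QF^\sym)$ with $\ZZ$, which gives the first claim. If $(0,c\langle1\rangle)$ is the image of $y\colon\Sph^{(n-1)\sigma}\to\KR(\ZZ)$, then $y$ is null on underlying spectra and factors through $\Sph^{n\sigma}$. So $b_n$ divides $c$ by Proposition~\ref{prop:sign}, and Corollary~\ref{cor:gw} shows that the order is exactly $b_n$.
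\end{proof}

\begin{proof}[Proof of part i) of the Main Theorem]
The splitting is Proposition~\ref{prop:split} for $X=\KR(\C,\QF)$. If the truncated sequence is $c$-split, then $c$ kills the kernel of $\hyp$ on $\pi_{n-1}$. This kernel is isomorphic to the cokernel of $\GW_n\to\Lt_n$, which in the stated example is $\ZZ/b_n$ by Corollary~\ref{cor:coker}.
\end{proof}

\begin{remark}
Shifting $\QF^\sym$ by $4$ gives an equivalent Poincaré $\infty$-category. So for $(\Dperf(\ZZ),\QF^\sym)$ itself the cokernel of $\GW_{4k}\to\Lt_{4k}$ is $\ZZ/b_{4k}$ for all $k\geq1$, and the untruncated sequence is not $c$-split for any $c\neq0$.
\end{remark}

\section{A trace for Poincaré functors}\label{sec:trace}

We now construct the invariant that controls our cell attachments. We first establish its behaviour under colimits, and then compute it on the universal Poincaré $\infty$-category.

\subsection{The coend of a Poincaré functor}
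For a small $\infty$-category $\A$ and functors $F\colon\A^\op\to\Sp$ and $G\colon\A\to\Sp$, write
\[
F\otimes_\A G=\colim_{[x\to y]\in\mathrm{TwAr}(\A)}F(y)\otimes G(x)
\]
for their coend. It satisfies
\begin{equation}\label{eq:coend}
\hom(F\otimes_\A G,Z)\simeq\nat(F,\hom(G,Z))\simeq\nat(G,\hom(F,Z))
\end{equation}
for every spectrum $Z$. Hence it preserves colimits in each variable, and for $g\colon\A\to\B$ we have the projection formulae
\begin{equation}\label{eq:proj}
g_!F\otimes_\B G'\simeq F\otimes_\A g^*G'\qquad\text{and}\qquad g^*F'\otimes_\A G\simeq F'\otimes_\B g_!G,
\end{equation}
where $g_!$ denotes left Kan extension. If $\A$ is stable and $G$ is exact, the Yoneda lemma also gives $\hom_\A(-,x)\otimes_\A G\simeq G(x)$.

For a Poincaré $\infty$-category $(\C,\QF)$ let $\QF^\vee\colon\C\to\Sp$ be the covariant functor $x\mapsto\QF(\Dual_\QF x)$.

\begin{definition}
For a Poincaré functor $g\colon(\C,\QF)\to(\D,\Phi)$ we put
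\[
\T_\D(\C)=\QF\otimes_\C g^*\Phi^\vee\simeq g_!\QF\otimes_\D\Phi^\vee.
\]
When $g$ is the identity we write $\T(\C)$.
\end{definition}

The equivalence $\Dual_\QF\colon\C^\op\to\C$ is natural in $(\C,\QF)$ by \cite[\S7.2]{I}, so $\QF^\vee$ has the same functoriality as $\QF$. By the functoriality of colimits, $g\mapsto\T_\D(\C)$ is therefore a functor $\Ar(\Catp)\to\Sp$.

\begin{proposition}\label{prop:T}\leavevmode
\begin{enumerate}
\item\label{it:colim} For fixed $\D$ the functor $\T_\D\colon(\Catp)_{/\D}\to\Sp$ preserves all colimits.
\item\label{it:base} If $\D\to\D'$ is a Poincaré-Karoubi inclusion, then $\T_\D(\C)\to\T_{\D'}(\C)$ is an equivalence.
\item\label{it:filt} The functor $\Ar(\Catp)\to\Sp$ preserves filtered colimits and finite direct sums.
\item\label{it:loc} If $\C\to\D$ is a Poincaré-Karoubi inclusion, then $\T(\C)\to\T(\D)\to\T(\D/\C)$ is a fibre sequence. In particular, $\T$ is Karoubi-localising and preserves pushouts along Poincaré-Karoubi inclusions.
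\end{enumerate}
\end{proposition}
\begin{proof}
By the description of colimits in $\Catp$, the assignment $g\mapsto g_!\QF$ takes colimits over $\D$ to colimits in $\Fun(\D^\op,\Sp)$. This gives \ref{it:colim}. In \ref{it:base}, the functor $\Phi^\vee$ is the restriction of its counterpart on $\D'$, so the two coends over $\C$ agree.

Direct sums in \ref{it:filt} are handled by \ref{it:colim} and \ref{it:base}. Let $\C_\alpha\to\D_\alpha$ be a filtered system with colimit $\C\to\D$. The restriction of $\Phi^\vee$ to $\D_\alpha$ is the colimit of the restrictions of the $\Phi_\beta^\vee$ for $\beta\geq\alpha$. Together with \ref{it:colim} this gives
\[
\T_\D(\C)\simeq\colim_\alpha\T_\D(\C_\alpha)\simeq\colim_\alpha\colim_{\beta\geq\alpha}\T_{\D_\beta}(\C_\alpha)\simeq\colim_\alpha\T_{\D_\alpha}(\C_\alpha).
\]

For \ref{it:loc}, write $f\colon\C\to\D$ for the inclusion and $p\colon\D\to\D/\C$ for the projection. The quotient carries the Poincaré structure $p_!\Phi$. For a quadratic functor $F$ on $\D$ we have $f^*p^*p_!F\simeq0$, so the composite
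\begin{equation}\label{eq:rec}
f_!f^*F\longrightarrow F\longrightarrow p^*p_!F
\end{equation}
has an essentially unique nullhomotopy. If $F$ is exact, then \eqref{eq:rec} is a fibre sequence by \cite[A.1.7]{II}. Note here that $\C$ is dense in $\ker(p)$, so that replacing one by the other does not change $f_!f^*F$.

We claim that \eqref{eq:rec} is also a fibre sequence for $F=\Phi$. This can be checked on linear and bilinear parts, and we have just treated the former. For the bilinear part $\mathrm B$, let $\gamma_i$ and $\delta_i$ denote the operations $f_!f^*$ and $p^*p_!$ in the $i$-th variable. For $c\in\C$ the functor $\mathrm B(-,c)=\hom_\D(-,\Dual_\Phi c)$ has left Kan extension $\hom_{\D/\C}(-,p\Dual_\Phi c)\simeq0$. Hence $\delta_1\gamma_2\mathrm B\simeq0$, and by symmetry $\gamma_1\delta_2\mathrm B\simeq0$. By the exact case, the sequence $\gamma_1\gamma_2\mathrm B\to\mathrm B\to\delta_1\delta_2\mathrm B$ therefore agrees with $\gamma_2\mathrm B\to\mathrm B\to\delta_2\mathrm B$, which is a fibre sequence. This proves the claim.

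Now apply $-\otimes_\D\Phi^\vee$. By \eqref{eq:proj} the first map of \eqref{eq:rec} becomes $\T(\C)\to\T(\D)$, and $p$ identifies its cofibre $p^*p_!\Phi\otimes_\D\Phi^\vee$ with $p_!\Phi\otimes_{\D/\C}p_!(\Phi^\vee)$. Since $p$ commutes with the dualities, $p_!(\Phi^\vee)\simeq(p_!\Phi)^\vee$, so this is $\T(\D/\C)$. The last assertions follow because Karoubi equivalences have trivial cofibre, and because pushouts do not change cofibres.
\end{proof}

By \ref{it:filt}, applying $\T$ to the Mackey object $\mathrm{gHyp}(g)$ of $\Ar(\Catp)$ yields a genuine $\Ct$-spectrum.

\begin{definition}
We denote this genuine $\Ct$-spectrum by $\TT_\D(\C)$, and put $\TT(\C)=\TT_\C(\C)=\T^\ghyp(\C)$.
\end{definition}

Its fixed points are $\T_\D(\C)$ and its underlying spectrum is $\T_{\Hyp\D}(\Hyp\C)$. As $\C\mapsto\Hyp(\C)$ preserves colimits and Poincaré-Karoubi inclusions, all of Proposition~\ref{prop:T} holds for $\TT$ as well.

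\subsection{The universal Poincaré $\infty$-category}
A Poincaré object $(x,q)$ of $(\C,\QF)$ has a dual form $q^\vee\in\Omega^\infty\QF^\vee(x)$, obtained by transporting $q$ along $q_\sharp\colon x\simeq\Dual_\QF x$. Let $t(x,q)\in\pi_0\T(\C)$ be the image of $q\otimes q^\vee$. These classes are natural for Poincaré functors.

\begin{proposition}\label{prop:unit}
The map $\Sph\to\TT(\U_0)$ classified by $t(\Sph,q^\uni)$ is an equivalence of genuine $\Ct$-spectra.
\end{proposition}

The proof uses the following analogue of the formula of \cite{DMPR} for geometric fixed points.

\begin{lemma}\label{lem:geo}
The map $\T(\C)\to\TT(\C)^\geo$ identifies with $\QF\otimes_\C\QF^\vee\to\Lambda_\QF\otimes_\C\QF^\vee$, where $\Lambda_\QF$ is the linear part of $\QF$.
\end{lemma}
\begin{proof}
The geometric fixed points are the cofibre of the map induced by $\hyp\colon\Hyp(\C)\to\C$, which factors as
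\[
\T(\Hyp\C)_\hC\longrightarrow\T_\C(\Hyp\C)_\hC\simeq\T_\C(\Hyp(\C)_\hC)\longrightarrow\T(\C).
\]
The first map is an equivalence. Indeed, $\hyp^*\QF(x,y)=\QF(x\oplus\Dual_\QF y)$ is the sum of $\QF_\hyp(x,y)$, $\QF(x)$ and $\QF(\Dual_\QF y)$. So $\hyp^*\QF^\vee$ is the sum of $\QF_\hyp^\vee$ and two functors, each pulled back along one of the projections of $\C\times\C^\op$. These two do not contribute to the coend by \eqref{eq:proj}: The left Kan extension of $\QF_\hyp$ along either projection is obtained by inserting $0$ for the other variable, and so vanishes.

The action on $\Hyp(\C)$ interchanges the factors of $\C\times\C^\op$, and $\hyp$ is the identity on the first factor. The Poincaré functor $\Hyp(\C)_\hC\to\C$ is therefore an equivalence on underlying $\infty$-categories, and hence on bilinear parts. The linear part of its source vanishes, because that of $\QF_\hyp$ does. Thus the map of Poincaré structures has cofibre $\Lambda_\QF$, and the lemma follows.
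\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $F$ be a quadratic functor on $\Sp^\omega$. For every spectrum $Z$ the covariant functor $\hom(F(-),Z)$ is again reduced and $2$-excisive. By \eqref{eq:coend} and the universal property of $\QF^\uni$, the map
\[
F(\Sph)\longrightarrow F\otimes_{\Sp^\omega}(\QF^\uni)^\vee,\qquad y\longmapsto y\otimes(q^\uni)^\vee
\]
is therefore an equivalence. For $F=\Lambda_{\QF^\uni}=\hom(-,\Sph)$, Lemma~\ref{lem:geo} now shows that our map is an equivalence on geometric fixed points.

On underlying spectra the map classifies the class $t$ of the Poincaré object $((\Sph,\Sph),\id)$ of $\Hyp(\Sp^\omega)$. For finite spectra $x$ and $y$ we have
\[
\QF_\hyp(x,y)\simeq\hom(x,\Sph)\otimes\hom(\Sph,y)\qquad\text{and}\qquad\QF_\hyp^\vee(x,y)\simeq\hom(\Sph,x)\otimes\hom(y,\Sph).
\]
So $\T(\Hyp\Sp^\omega)$ is the tensor product of the coends $\hom_\A(-,\Sph)\otimes_\A\hom_\A(\Sph,-)$ for $\A=\Sp^\omega$ and for its opposite. By the Yoneda lemma each of them is a sphere spectrum generated by $\id\otimes\id$, and $t$ is the product of these generators.
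\end{proof}

Since $\U_0$ corepresents $\mathrm{Pn}$, the class $t(\Sph,q^\uni)$ determines a transformation $\mathrm{Pn}\to\Omega^\infty\T$. As $\T$ is Karoubi-localising, this extends over $\GW$ and then over $\KGW$. Applying $(-)^\ghyp$ we obtain the \emph{trace}
\[
\KR\longrightarrow\KKR\xrightarrow{\ \tr\ }\TT,
\]
and we also write $\tr$ for the composite. Let $e_n\colon\Sph^{n-n\sigma}\to\KR(\U_n)$ correspond to $[\Sph,q^\uni]\in\GW_0(\U_0)$ under \eqref{eq:per}. Since \eqref{eq:per} is natural in $\F$, Proposition~\ref{prop:unit} gives:

\begin{corollary}\label{cor:cell}
For every $n\in\ZZ$ the map $\tr\circ e_n\colon\Sph^{n-n\sigma}\to\TT(\U_n)$ is an equivalence.
\end{corollary}

\section{The realisation theorem}\label{sec:real}

We first explain how to create or kill a single homotopy class. We then carry this out in diagrams, and conclude by a small object argument.

\subsection{Attaching a cell}

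\begin{definition}
Let $X\in\Sp^\gC$. An \emph{$X$-structure} on a Poincaré $\infty$-category $\C$ is a map $\phi\colon\TT(\C)\to X$. An \emph{enlargement} of $(\C,\phi)$ is a Poincaré-Karoubi inclusion $\C\to\C'$ together with an extension of $\phi$ over $\TT(\C')$.
\end{definition}

For example, $\C\to\C^\natural$ is an enlargement by Proposition~\ref{prop:T}~\ref{it:loc}. An $X$-structure induces a map $\phi\circ\tr\colon\KKR(\C)\to X$. Its restriction to $\KR(\C)$ has a unique lift $\hat\phi\colon\KR(\C)\to X^\cn$. For $n\in\ZZ$ we thus have homomorphisms
\begin{equation}\label{eq:comp}
\KK_n(\C)\longrightarrow\pi_nuX\qquad\text{and}\qquad\Lt_n(\C)\longrightarrow\pi_n(X^\cn)^\geo.
\end{equation}

\begin{proposition}\label{prop:cell}
Consider either of the homomorphisms \eqref{eq:comp}.
\begin{enumerate}
\item\label{it:hit} Each element of its target lies in the image after passing to a suitable enlargement.
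\item\label{it:kill} Each element of its kernel maps to zero in a suitable enlargement.
\end{enumerate}
\end{proposition}

For the $\K$-theoretic half we need motives. Let $\M$ be the universal functor from idempotent complete stable $\infty$-categories to a presentable stable $\infty$-category $\Mot$ that is localising and preserves filtered colimits. By \cite[Theorems 8.7 and 9.8]{BGT}, spectrum valued functors with these two properties correspond to colimit preserving functors on $\Mot$, and $\KK$ corresponds to $\hom(\mathbf1,-)$, where $\mathbf1=\M(\Sp^\omega)$.

\begin{theorem}[Ramzi, Sosnilo, Winges]\label{thm:rsw}
Every morphism $\M(\A)\to N$ in $\Mot$ is equivalent, under $\M(\A)$, to the image of a fully faithful exact functor $\A\to\B$.
\end{theorem}

Indeed, by \cite[Theorem 1.5 and Proposition 2.8]{RSW25} the functor $\M$ is the localisation of a category of cofibrant objects, whose cofibrations are the fully faithful functors. So $\M$ is essentially surjective, and every morphism has the form $\M(w)^{-1}\M(f)$ with $w$ a weak equivalence \cite[\S\S2--3]{RSW25}. It remains to factor $f$ as a cofibration followed by a weak equivalence.

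\begin{proof}[Proof of Proposition~\ref{prop:cell}]
We begin with $\Lt$-theory. For \ref{it:hit}, Lemma~\ref{lem:conn} lifts the given element to a map $\beta\colon\Sph^{n-n\sigma}\to X^\cn$. By Corollary~\ref{cor:cell} there is an $X$-structure $\psi$ on $\U_n$ with $\hat\psi e_n\simeq\beta$. Then $(\C\oplus\U_n,(\phi,\psi))$ is the required enlargement.

For \ref{it:kill}, let $z$ lie in the kernel. By \eqref{eq:per} we have $\Lt_n(\C,\QF)\cong\Lt_0(\C,\QF^{[-n]})$, and every element of the latter group is the class of a Poincaré object. So there is a Poincaré functor $x\colon\U_n\to\C$ with $z=(x_*e_n)^\geo$. Form the pushout
\[
\C'=\C\amalg_{\U_n}\Met(\U_{n+1})
\]
along the inclusion in the metabolic sequence. Then $\C\to\C'$ is a Poincaré-Karoubi inclusion, and $z$ dies in $\C'$ because $\Lt(\Met(\U_{n+1}))\simeq0$.

It remains to extend $\phi$. The functor $\TT$ preserves this pushout, and the fibre of $\TT(\U_n)\to\TT(\Met(\U_{n+1}))$ is $a\colon\Sph^{-\sigma}\otimes\TT(\U_n)\to\TT(\U_n)$. By Corollary~\ref{cor:cell}, the obstruction to extending $\phi$ is therefore the composite of
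\[
\Sph^{n-(n+1)\sigma}\xrightarrow{\ a\ }\Sph^{n-n\sigma}\xrightarrow{\ x_*e_n\ }\KR(\C)\xrightarrow{\ \hat\phi\ }X^\cn
\]
with $X^\cn\to X$. On geometric fixed points the displayed map is the image of $z$, which is zero. So it is null by Lemma~\ref{lem:conn}.

We turn to $\K$-theory. The functor $H(\A)=\T(\Hyp\A)$ is localising and preserves filtered colimits, and $u\TT(\C)=H(\C)$. The trace thus corresponds to a transformation $\hom(\mathbf1,-)\to\bar H$ of colimit preserving functors on $\Mot$. By Proposition~\ref{prop:unit} it takes $\id_{\mathbf1}$ to a generator of $\bar H(\mathbf1)\simeq\Sph$. By naturality, the trace of a class $z\colon\Sigma^n\mathbf1\to\M(\A)$ is then $\bar H(z)\colon\Sph^n\to H(\A)$. Moreover, by \eqref{eq:per} an $X$-structure on $\Hyp(\A)$ is the same as a map of spectra $H(\A)\to uX$.

For \ref{it:hit}, use Theorem~\ref{thm:rsw} with $\A=0$ to find $\B$ with $\M(\B)\simeq\Sigma^n\mathbf1$. The given element of $\pi_nuX$ is a map $H(\B)\simeq\Sph^n\to uX$, and so defines an $X$-structure on $\Hyp(\B)$. In the enlargement $\C\oplus\Hyp(\B)$ it is the image of the tautological class in $\KK_n(\B)$.

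For \ref{it:kill}, we may first enlarge $\C$ to $\C^\natural$, and so assume it idempotent complete. Let $z\colon\Sigma^n\mathbf1\to\M(\C)$ lie in the kernel. By Theorem~\ref{thm:rsw} there is a fully faithful $\C\to\B$ realising the map from $\M(\C)$ to the cofibre of $z$. Form the pushout
\[
\C'=\C\amalg_{\Hyp(\C)}\Hyp(\B)
\]
using $\hyp\colon\Hyp(\C)\to\C$. Again $\C\to\C'$ is a Poincaré-Karoubi inclusion and $\TT$ preserves the pushout. Since $\hyp$ is the identity on the factor $\C$ of $\Hyp(\C)$, the exact functor $\C\to\C'$ factors through $\B$, so $z$ dies in $\C'$. For the same reason, the restriction of $\phi$ to $\Hyp(\C)$ corresponds to $u\phi\colon H(\C)\to uX$. So $\phi$ extends over $\TT(\C')$ as soon as $u\phi$ extends over $H(\B)$. But $H(\B)$ is the cofibre of $\tr(z)\colon\Sph^n\to H(\C)$, and $u\phi\circ\tr(z)$ is null by assumption.
\end{proof}

\subsection{Attaching cells in diagrams}
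The goal of this subsection is the following result.

\begin{theorem}\label{thm:diagram}
For every small $\infty$-category $\I$ and every $X\colon\I\to\Sp^\gC$ there is a diagram $\C\colon\I\to\Catp$ of idempotent complete Poincaré $\infty$-categories with $\KKR\circ\C\simeq X$.
\end{theorem}

For a diagram $\C\colon\I\to\Catp$ we define $\TT^\I(\C)\colon\I\to\Sp^\gC$ by
\[
\TT^\I(\C)(k)=\TT_{\colim\C}(\C(k)).
\]
The functor $\TT^\I$ preserves filtered colimits by Proposition~\ref{prop:T}~\ref{it:filt}, and there is a natural map $\TT\circ\C\to\TT^\I(\C)$. For $j\in\I$ let $j_!$ denote the left adjoint of evaluation at $j$. Its value at $k$ is the colimit of a constant diagram indexed by the space $\mathrm{Hom}_\I(j,k)$. The next lemma is the reason for using $\TT^\I(\C)$ rather than $\TT\circ\C$.

\begin{lemma}\label{lem:family}
Let $\E=\C(j)$, let $\E\to\E'$ be a Poincaré-Karoubi inclusion, and put $\C'=\C\amalg_{j_!\E}j_!\E'$. Then the square
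\[
\begin{tikzcd}
j_!\TT(\E)\ar[r]\ar[d]&\TT^\I(\C)\ar[d]\\
j_!\TT(\E')\ar[r]&\TT^\I(\C')
\end{tikzcd}
\]
is cocartesian in $\Fun(\I,\Sp^\gC)$.
\end{lemma}
\begin{proof}
Put $\D=\colim\C$ and $\D'=\colim\C'$. Since $\colim\circ j_!\simeq\id$ we have $\D'\simeq\D\amalg_\E\E'$, so $\D\to\D'$ is a Poincaré-Karoubi inclusion. By Proposition~\ref{prop:T}~\ref{it:base} the square of the statement is the outer rectangle on the left below.
\[
\begin{tikzcd}[column sep=small]
j_!\TT(\E)\ar[r]\ar[d]&j_!\TT_{\D'}(\E)\ar[r]\ar[d]&\TT_{\D'}\circ\C\ar[d]\\
j_!\TT(\E')\ar[r]&j_!\TT_{\D'}(\E')\ar[r]&\TT_{\D'}\circ\C'
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
\TT(\E)\ar[r]\ar[d]&\TT_{\D'}(\E)\ar[r]\ar[d]&\TT_{\D'}(\D)\ar[d]\\
\TT(\E')\ar[r]&\TT_{\D'}(\E')\ar[r]&\TT_{\D'}(\D')
\end{tikzcd}
\]
The functor $\TT_{\D'}$ preserves all colimits over $\D'$, so it commutes with pushouts and with $j_!$. Hence the right hand square is cocartesian in both diagrams. In the second diagram, the last column is $\TT(\D)\to\TT(\D')$ by Proposition~\ref{prop:T}~\ref{it:base}, so the outer rectangle is cocartesian by Proposition~\ref{prop:T}~\ref{it:loc}. By stability its left hand square is cocartesian too. Applying $j_!$ to it gives the left hand square of the first diagram, and the claim follows by pasting.
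\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
Let $\mathcal P$ be the $\infty$-category of pairs $(\C,\phi)$ with $\C\colon\I\to\Catp$ and $\phi\colon\TT^\I(\C)\to X$. It contains the zero diagram, and it has filtered colimits, formed on underlying diagrams. For $(\C,\phi)\in\mathcal P$, each $\C(j)$ inherits an $X(j)$-structure. Given any enlargement $\C(j)\to\E'$, Lemma~\ref{lem:family} provides a morphism $(\C,\phi)\to(\C',\phi')$ in $\mathcal P$ such that $\C(j)\to\C'(j)$ factors through $\E'$, compatibly with the $X(j)$-structures.

A \emph{task} at $(\C,\phi)$ consists of an object $j\in\I$ and one of the following requirements on a morphism $(\C,\phi)\to(\C',\phi')$:
\begin{enumerate}
\item a given element in the target of one of the maps \eqref{eq:comp} for $\C(j)$ lies in the image for $\C'(j)$;
\item a given element in the kernel of one of the maps \eqref{eq:comp} for $\C(j)$ dies in $\C'(j)$;
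\item the functor $\C(j)\to\C'(j)$ factors through an idempotent complete stable $\infty$-category.
\end{enumerate}
Every task can be solved, by Proposition~\ref{prop:cell} in the first two cases and by the enlargement $\C(j)\to\C(j)^\natural$ in the third. Tasks can be pushed forward along morphisms of $\mathcal P$, and a solution remains one after composing it with a further morphism. Up to equivalence the tasks at $(\C,\phi)$ form a set. Well-order this set and solve the pushed forward tasks one after another, taking colimits at limit ordinals. This gives a single morphism $(\C,\phi)\to(\C^+,\phi^+)$ solving all of them.

Now start with the zero diagram, iterate this construction countably often, and let $(\C,\phi)$ be the colimit. Each $\C(j)$ is a sequential colimit of idempotent complete $\infty$-categories, and so is idempotent complete \cite[4.4.5.21]{HTT}. Since $\KK$ and $\Lt$ preserve filtered colimits, all the maps \eqref{eq:comp} for $\C(j)$ are bijective.

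We claim that the composite $\KKR\circ\C\to\TT\circ\C\to\TT^\I(\C)\to X$ is an equivalence. At each $j$ it is one on underlying spectra, by the bijectivity of the first family in \eqref{eq:comp}. It is hence an equivalence after applying $(\tau_{<0}u(-))^\sym$. After applying $(-)^\cn$ it becomes $\hat\phi\colon\KR(\C(j))\to X(j)^\cn$, by \eqref{eq:cofinal}. This is again an equivalence on underlying spectra, and it is one on geometric fixed points by the bijectivity of the second family. The claim follows from the fibre sequence defining $(-)^\cn$.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Apply Theorem~\ref{thm:diagram} to the inclusion of the compact objects of $\Sp^\gC$. Since $\Sp^\gC$ is compactly generated, the resulting diagram extends uniquely to a functor $\mathcal R$ that preserves filtered colimits. Its values are idempotent complete. As $\KKR$ preserves filtered colimits, the equivalence on compact objects extends to $\KKR\circ\mathcal R\simeq\id$. Finally, \eqref{eq:cofinal} gives $\KR(\mathcal R(X))\simeq X^\cn$, which is $X$ if $uX$ is connective.
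\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xi} and of part ii) of the Main Theorem]
A map $Z\to E^\tC$ defines a genuine $\Ct$-spectrum $X$ with $uX=E$ and $X^\geo=Z$. If $E$ is connective, then $\KR(\mathcal R(X))\simeq X$. This proves the corollary, whose last statement is the case $E=0$. It also shows that the fundamental fibre sequence of $\mathcal R(X)$ has boundary map $Z\to E^\tC\to\Sph^1\otimes E_\hC$, so the conditions in the Main Theorem are sufficient. They are necessary because $\K$ is connective and $\Xi$ provides the lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
After Corollaries~\ref{cor:gw}, \ref{cor:witt} and~\ref{cor:coker}, only the optimality for the kernels remains. Consider the cofibre sequence
\[
\Sph^{n-(n+1)\sigma}\xrightarrow{\ a^{n+1}\ }\Sph^n\xrightarrow{\ x\ }X.
\]
Then $X^\geo\simeq0$, and $uX\simeq\Sph^n\oplus\Sph^0$ is connective. So $(\C,\QF)=\mathcal R(X)$ has $\KR(\C,\QF)\simeq X$ and vanishing $\Lt$-theory.

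Suppose that $c$ kills $xa\in[\Sph^{n-\sigma},X]$. Then $ca\colon\Sph^{n-\sigma}\to\Sph^n$ lifts along $a^{n+1}$. The lift is an element of $[\Sph^{n\sigma},\Sph]$ of geometric degree $c$, so $b_n$ divides $c$ by Theorem~\ref{thm:landweber}.

The kernel of multiplication by $a$ is the image of the transfer. So the class of $x$ in $\W_n(\C,\QF)$ has the same order as $xa$, and it maps to zero in $\Lt_n(\C,\QF)=0$. Next, \eqref{eq:per} identifies $[\Sph^{n-\sigma},X]$ with $\GW_{n-1}(\C,\QF^{[-1]})$. There $xa$ lies in the kernel of $(\fgt,\bord)$, because $a$ is null on underlying spectra. Both kernels are killed by $b_n$, so both elements have order exactly $b_n$.
\end{proof}

\begin{remark}
The examples for the cokernels are perfect complexes over $\ZZ$ with shifted dualities, whereas those for the kernels come from a transfinite construction. We make no claim that the bound on the kernels is attained by discrete rings.
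\end{remark}

\begin{thebibliography}{DMPR21}

\bibitem[I]{I} B.~Calmès, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023).

\bibitem[II]{II} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, Acta Math. \textbf{235} (2025).

\bibitem[IV]{IV} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory}, arXiv:2611.13248.

\bibitem[Ada62]{Ada62} J.~F.~Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962).

\bibitem[BGT13]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013).

\bibitem[Bre67]{Bre67} G.~Bredon, \emph{Equivariant stable stems}, Bull. Amer. Math. Soc. \textbf{73} (1967).

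\bibitem[Dot12]{Dot12} E.~Dotto, \emph{Stable real K-theory and real topological Hochschild homology}, arXiv:1212.4310.

\bibitem[DMPR21]{DMPR} E.~Dotto, K.~Moi, I.~Patchkoria and S.~P.~Reeh, \emph{Real topological Hochschild homology}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[GI20]{GI20} B.~Guillou and D.~Isaksen, \emph{The Bredon-Landweber region in $C_2$-equivariant stable homotopy groups}, Doc. Math. \textbf{25} (2020), arXiv:1907.01539.

\bibitem[Kar80]{Kar80} M.~Karoubi, \emph{Le théorème fondamental de la K-théorie hermitienne}, Ann. of Math. \textbf{112} (1980).

\bibitem[Kar05]{Kar05} M.~Karoubi, \emph{Periodicity of hermitian K-theory and Milnor's K-groups}, arXiv:math/0509453.

\bibitem[KSW16]{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. \textbf{9} (2016), arXiv:1506.03862.

\bibitem[Lan69]{Lan69} P.~Landweber, \emph{On equivariant maps between spheres with involutions}, Ann. of Math. \textbf{89} (1969).

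\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[MS74]{MS74} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. 76, Princeton University Press, 1974.

\bibitem[QS21]{QS21} J.~D.~Quigley and J.~Shah, \emph{On the equivalence of two theories of real cyclotomic spectra}, arXiv:2112.07462.

\bibitem[RSW24]{RSW24} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every spectrum is the K-theory of a stable $\infty$-category}, arXiv:2401.06510.

\bibitem[RSW25]{RSW25} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}, arXiv:2503.11338.

\bibitem[Sch17]{Sch17} M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).

\end{thebibliography}

\end{document}
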